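\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\hD}{\widehat\Delta}
\DeclareMathOperator{\norm}{norm}
\DeclareMathOperator{\conorm}{conorm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\title{\textbf{An inclination lemma without transversality\\ for normally hyperbolic manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be a compact normally hyperbolic manifold for a smooth diffeomorphism $f$. Let $\Delta$ be a smooth disc, of the dimension of the unstable leaves, whose contact with the stable manifold of $N$ has order at most $m\in[1,\infty]$. Assume that the normal expansion dominates the $m$-th power of the tangential one. We prove that $f^n(\Delta)$ approaches the unstable leaves at an explicit exponential rate, and that the convergence holds in every $C^k$ topology outside a set of exponentially small volume. The domination condition and the rate are optimal. For an isolated contact of finite order, we obtain graphs over balls whose radius is a negative power of $n$, and an example shows that such a loss is unavoidable. No symplectic structure, normal form or triviality of bundles is needed. As an application, we shadow chains of minimal sets with degenerate heteroclinic connections.
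\end{abstract}

\section{Introduction}

Arnold's mechanism of diffusion \cite{A} rests on the fact that the unstable manifold of each torus in a transition chain accumulates on that of the next one. For a hyperbolic fixed point, this is the $\lambda$-lemma of Palis \cite{P}. Versions for partially hyperbolic tori were proved by Marco \cite{M} and by Fontich and Mart\'{\i}n \cite{FM}.

For a normally hyperbolic manifold $N$, Cresson and Wiggins \cite{CW} treated discs of the dimension of $W^u(N)$, assuming a normal form. Sabbagh \cite{S} treated discs of the dimension of an unstable leaf. She proved that the iterates of such a disc, transverse to $W^s(N)$, become $C^1$-close to unstable leaves. Her diffeomorphism is symplectic and $C^3$, and $N$ is $3$-normally hyperbolic, controllable and has trivial normal bundles. Lemmas of this type enter the shadowing theory of Gidea, de la Llave and Seara \cite{GLS}.

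All these $\lambda$-lemmas require transversality. The closest result we know without it is the singular $\lambda$-lemma of Rayskin \cite{R1,R2}. It concerns a hyperbolic fixed point with a suitable $C^1$ normal form, and a disc which has a contact of finite order and is already a graph over the unstable space. It gives $C^1$ convergence away from the fixed point. In another direction, Gidea and Robinson \cite{GR} shadow topologically crossing chains of tori by the method of windows.

In this paper we remove transversality for an arbitrary compact normally hyperbolic manifold. Let $\lambda_*$, $\mu_*$ and $\Lambda_*$ be the stable, center-stable and unstable rates, and let $m$ be the order of contact. Everything is governed by the number
\[
\theta_*=\max\big(\lambda_*,\ \mu_*\Lambda_*^{-1/m}\big).
\]
If $\theta_*<1$, the iterates of the disc approach the unstable leaves at any rate $\theta>\theta_*$ (Theorem~\ref{t1}). They may be folded, so uniform $C^1$ convergence is false. Our main result, Theorem~\ref{t2}, says that for smooth data the convergence nevertheless holds in every $C^k$ topology, at the same rate, over all but an exponentially small part of the leaf. For a hyperbolic fixed point the condition $\theta_*<1$ is automatic, even for flat contacts. For the whiskered tori of Arnold's mechanism it holds for every finite $m$.

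One would like the graphs obtained in this way to have a fixed size. This is true when the unstable leaves are curves and false in general (Theorem~\ref{t3}). For isolated contacts of finite order, the correct general size is a negative power of $n$.

The transverse case of Theorem~\ref{t1} gives the theorem of \cite{S} for any $C^1$ diffeomorphism and any compact normally hyperbolic manifold. This case is an application of the classical graph transform (compare \cite{HPS,CZ}), and we include it for completeness. In the tangential case we use instead Yomdin's reparametrization method \cite{Y2,G} and an elementary form of his quantitative Sard theorem \cite{Y1}. The polynomial bound also uses a theorem of Binyamini and Novikov \cite{BN}. We do not determine the least smoothness needed in Theorem~\ref{t2}, nor the best power of $n$.

\section{Normal hyperbolicity, contact and conventions}

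\subsection{Invariant manifolds}

Let $M$ be a smooth Riemannian manifold of dimension $d$, and $f$ a $C^r$ diffeomorphism of $M$, with $1\le r\le\infty$. Let $N$ be a compact invariant $C^1$ submanifold without boundary, possibly a point. For an invariant bundle $E$ over $N$, let $\norm(Df_{|E})$ and $\conorm(Df_{|E})$ be the largest and smallest factors by which $Df$ stretches a vector of $E$. The manifold $N$ is \emph{$q$-normally hyperbolic} if there is a continuous invariant splitting $T_NM=TN\oplus E^s\oplus E^u$ with
\[
\norm(Df_{|E^s})<\min\big(1,\conorm(Df_{|TN})\big)^q,\qquad
\max\big(1,\norm(Df_{|TN})\big)^q<\conorm(Df_{|E^u}).
\]
The terms involving $TN$ are omitted if $\dim N=0$. Unless otherwise stated we assume this only for $q=1$. We write $E^{cs}=TN\oplus E^s$, and $p\ge1$ is the rank of $E^u$.

\medskip
\noindent\textbf{Theorem \cite[\S\S4--5]{HPS}.} \emph{There is an embedded $C^1$ manifold $W^s_{loc}(N)$, tangent to $E^{cs}$ along $N$ and mapped into itself by $f$. It is $C^q$ if $N$ is $q$-normally hyperbolic and $q\le r$. Through each $x\in N$ pass open $C^r$ discs $W^{ss}_{loc}(x)$ and $W^{uu}_{loc}(x)$, tangent to $E^s_x$ and $E^u_x$, which depend continuously on $x$ in the $C^r$ topology. These two families are invariant and uniformly contracted under $f$ and $f^{-1}$ respectively. The stable discs fill $W^s_{loc}(N)$.}

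\medskip
The global manifolds and leaves are obtained by iteration. Near $x$, write $W^{uu}_{loc}(x)=\{\exp_x(u+\gamma_x(u))\}$, where $\gamma_x$ maps a neighborhood of $0$ in $E^u_x$ to $E^{cs}_x$. Set
\[
\chi_x(w,u)=\exp_x\big(w+u+\gamma_x(u)\big),\qquad (w,u)\in E^{cs}_x\times E^u_x .
\]
These are $C^r$ charts of uniform size, continuous in $x$ in the $C^r$ topology. In the chart $\chi_x$, the unstable leaf of $x$ is $\{w=0\}$. Since only one leaf is straightened at a time, no regularity of the laminations is needed.

\subsection{Rates, order of contact and index}

Fix $a_0\in N$. Put $a_n=f^n(a_0)$ and $\chi_n=\chi_{a_n}$, and let $K$ be the set of limit points of $(a_n)$. Define
\begin{gather*}
\lambda_*=\lim_{n}\max_{x\in K}\|Df^n_{|E^s_x}\|^{1/n},\qquad
\mu_*=\lim_{n}\max_{x\in K}\|Df^n_{|E^{cs}_x}\|^{1/n},\\
\Lambda_*^{-1}=\lim_{n}\max_{x\in K}\|Df^{-n}_{|E^u_x}\|^{1/n}.
\end{gather*}
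Normal hyperbolicity gives $\lambda_*<1<\Lambda_*$ and $\mu_*<\Lambda_*$.

Let $\Delta$ be an embedded open $C^1$ disc of dimension $p$. Let $Z$ be a nonempty compact subset of $\Delta\cap f^{-j}(W^{ss}_{loc}(a_j))$ for some $j\ge0$, and put $W=f^{-j}(W^s_{loc}(N))$. The main case is that of a single point $Z=\{a\}$.

\begin{defn}
The contact of $\Delta$ with $W^s(N)$ along $Z$ has \emph{order at most $\infty$} if $Z$ has a compact neighborhood $\Delta^0$ in $\Delta$ such that $\Delta^0\cap W=Z$. It has \emph{order at most $m\in[1,\infty)$} if, moreover, $\Delta^0$ and $c>0$ can be chosen so that
\[
d(z,W)\ge c\,d(z,Z)^m\qquad (z\in\Delta^0).
\]
The \emph{index} $\iota$ is the intersection number of $\Delta^0$ with $W$, cooriented along the stable leaf. In other words, it is the Brouwer degree on $\Delta$, near $Z$, of a submersion defining $W$ along this leaf. Its sign plays no role.
\end{defn}

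A transverse intersection point has $m=1$ and $\iota=\pm1$. If $\Delta$ and $W$ are analytic near an isolated intersection point, the order is finite by the \L ojasiewicz inequality.

\medskip
\noindent\textbf{Convention.} We set $1/\infty=0$. The letter $C$ denotes constants independent of the time. Statements depending on $n$ are asserted for all large $n$.

\section{The $\lambda$-lemma}

From now on the contact along $Z$ has order at most $m\in[1,\infty]$, and
\begin{equation}\tag{H}
\theta_*:=\max\big(\lambda_*,\ \mu_*\Lambda_*^{-1/m}\big)<1 .
\end{equation}
This holds in each of the following cases: $m=1$; $N$ is $m$-normally hyperbolic; $\mu_*\le1$ and $m<\infty$; $N$ is a fixed point. We fix $\theta\in(\theta_*,1)$.

\subsection{Statements in the charts}

\begin{thm}\label{t1}
There exist continuous Euclidean norms on $E^{cs}$ and $E^u$, a number $\delta>0$ and open neighborhoods $\Delta_n$ of $Z$ in $\Delta$ with the following properties. Put $B_n=\{u\in E^u_{a_n}:|u|<\delta\}$. Then $f^n(\Delta_n)=\chi_n(\hD_n)$ with $\hD_n\subset E^{cs}_{a_n}\times B_n$, and:
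\begin{enumerate}
\item[(i)] The projection $\hD_n\to B_n$ is proper and has degree $\pm\iota$. In particular, it is onto if $\iota\ne0$.
\item[(ii)] $\sup\{|w|:(w,u)\in\hD_n\}$ tends to $0$, and is at most $\theta^n$ if $r\ge2$.
\item[(iii)] Suppose that $Z$ is a transverse intersection point and that $\Delta$ is $C^k$, for an integer $1\le k\le r$. Then $\hD_n$ is the graph of a map $\xi_n:B_n\to E^{cs}_{a_n}$ and $\|\xi_n\|_{C^k}\to0$. If $k<r$, then $\|\xi_n\|_{C^k}\le\theta^n$.
\end{enumerate}
\end{thm}

\begin{thm}[$\lambda$-lemma without transversality]\label{t2}
Let $f$ and $\Delta$ be $C^\infty$, let $k\ge1$, and let $\beta>0$ be small enough. Put $\eta_n=e^{-\beta n}$ and $\zeta_n=e^{-4\beta n}$. There is a set $E_n\subset B_n$ with $\vol E_n\le\eta_n$ such that, for every $u\in B_n\setminus E_n$, the ball $B(u,\zeta_n)$ lies in $B_n$, and the part of $\hD_n$ above it is a finite disjoint union of at least $|\iota|$ graphs of maps $\xi:B(u,\zeta_n)\to E^{cs}_{a_n}$, each satisfying
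\[
\|\xi\|_{C^k}\le\theta^n .
\]
If $m<\infty$ and $Z$ is a point, the same statement also holds with $\eta_n=1/n$ and $\zeta_n=n^{-A}$, for some constant $A$.
\end{thm}

The next theorem decides whether $\zeta_n$ can be taken independent of $n$.

\begin{thm}\label{t3}
\emph{(a)} Let $p=1$, let $Z$ be a point and let $m\ge2$ be an integer. Assume that $f$ and $\Delta$ are $C^m$ and that $N$ is $m$-normally hyperbolic. For $\delta$ and $\beta$ small enough, the part of $\hD_n$ above each of the two intervals $e^{-\beta n}<\pm u<\delta$ is a finite union of graphs over the whole interval, of $C^1$ norm at most $\theta^n$.

\emph{(b)} There is a $C^\infty$ example with $p=2$, $m=3$, $Z$ a point, $\iota=\pm1$ and $N$ $3$-normally hyperbolic, with the following property. Each $f^n(\Delta)$ is the graph of a continuous map over $W^{uu}(a_n)\simeq\R^2$. For some $\alpha>0$ and infinitely many $n$, this map has a point of nondifferentiability in every ball of radius $n^{-\alpha}$ centered in $[-1,1]^2$.
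\end{thm}

\subsection{Comments: global form and optimality}

For fixed $L$, the charts $f^L\circ\chi_{n-L}$ have uniform $C^r$ bounds, and in them $f^n(\Delta_{n-L})$ is represented by $\hD_{n-L}$. If $L$ is large, the image of $\{0\}\times B_{n-L}$ contains the ball of any prescribed radius around $a_n$ in its unstable leaf. Hence Theorems~\ref{t1} and~\ref{t2} hold, up to multiplicative constants, along pieces of leaves of any fixed size.

\medskip
\noindent\textbf{The condition (H) and the rate are optimal.} Let $H$ be an automorphism of $\T^2$ with an eigenvalue $\mu_0>1$ and a corresponding unit eigenvector $e$. On $\T^2\times\R^2$ consider
\[
f(x,s,u)=(Hx,\lambda_0s,\Lambda_0u),\qquad \Delta=\{(te,1,\sgn(t)|t|^m)\},
\]
where $0<\lambda_0<\mu_0^{-1}$ and $\Lambda_0>\mu_0$. The map is symplectic if $\lambda_0\Lambda_0=1$, and $\Delta$ is analytic if $m$ is an odd integer. The curve $f^n(\Delta)$ is given by
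\[
x=(\mu_0\Lambda_0^{-1/m})^n\sgn(u)|u|^{1/m}e,\qquad s=\lambda_0^n .
\]
If (H) holds, its distance to the leaf above any fixed $u\ne0$ is comparable to $\theta_*^n$. If (H) fails, even with equality, its slope is at least $1/m$ for all $0<|u|\le1$, and neither $C^0$ nor $C^1$ convergence holds.

Flat contacts must also be excluded when $\mu_*=1$. Replace $H$ by the twist $(x_1,x_2)\mapsto(x_1+x_2,x_2)$ and take $\Delta=\{((0,t),1,\sgn(t)\exp(-t^{-2}))\}$. The part of $f^n(\Delta)$ with $|u|<\delta$ corresponds to an interval of $t$ of length comparable to $n^{-1/2}$. On it, $x_1=nt$ runs over the whole circle.

\section{Proof of Theorem \ref{t1}}

\subsection{Choice of norms and constants}

Choose $\lambda>\lambda_*$, $\mu>\mu_*$, $\Lambda\in(1,\Lambda_*)$ and $\theta_2$ such that
\[
\theta_1:=\max(\lambda,\mu\Lambda^{-1/m})<\theta_2<\theta .
\]
Note that $\mu/\Lambda\le\theta_1$. On $E^{cs}$ we use the norm whose square is $\sum_{j<L}\tilde\mu^{-2j}|Df^jv|^2$, where $\mu_*<\tilde\mu<\mu$ and $L$ is large. On $E^u$ we use the analogous norm built with $f^{-1}$. For $\e\in(0,1)$ small and $x$ near $K$, the map $Df_{|E^{cs}_x}$ then has norm at most $\mu-3\e$, and $Df_{|E^u_x}$ has conorm at least $\Lambda+4\e$. We also require
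\[
(1+\e)/\Lambda+\e<1,\qquad 4\e\le\Lambda-\mu .
\]

We may replace $\Delta$ by a fixed forward iterate, since all our estimates leave room for a constant factor. So we assume that these bounds hold at every $a_i$, $i\ge0$.

Let $V_i(\rho)=\{|w|<\rho,\ |u|<\rho\}$ and $J_i=Df_{|E^u_{a_i}}$, and write
\[
F_i=\chi_{i+1}^{-1}\circ f\circ\chi_i=(F_i^{cs},F_i^u).
\]
The derivative $DF_i(0)$ is block diagonal, and $F_i^{cs}(0,u)=0$ by invariance of the leaves. So for $\delta$ small we have, on $V_i(2\delta)$,
\begin{equation}\label{blocks}
\|\partial_wF_i^{cs}\|\le\mu-2\e,\quad
\|\partial_uF_i^{cs}\|\le\omega(|w|)\le\e,\quad
\|\partial_wF_i^u\|\le\e,\quad
\|\partial_uF_i^u-J_i\|\le\e .
\end{equation}
Here $\omega\le\e$ is a nondecreasing modulus of continuity, and $\omega(t)\le Ct$ if $r\ge2$. In the chart $\chi_i$, the manifold $W^s_{loc}(N)$ is a graph $u=h_i(w)$, with $h_i(0)=0$ and $\|Dh_i\|\le\e$ for $|w|\le2\delta\max(1,\mu)$.

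A high power $f^L$ contracts by $\lambda^L$ small pieces of the stable leaves of points near $K$. After one more replacement of $\Delta$ by an iterate, the orbit of each point of $Z$ therefore has coordinates $(w_i^*,u_i^*)$ with
\[
u_i^*=h_i(w_i^*),\qquad |w_i^*|\le\min(\delta/2,C\lambda^i).
\]

We define
\[
\Delta_n=\{z\in\Delta^0: f^i(z)\in\chi_i(V_i(\delta))\text{ for }0\le i\le n\},
\]
and $\Delta_n'$ in the same way with $2\delta$. Both sequences are decreasing. On $\Delta'_n$ we use the functions
\[
x_i=(w_i,u_i)=\chi_i^{-1}\circ f^i,\qquad v_i=u_i-h_i(w_i)\qquad(0\le i\le n).
\]
By \eqref{blocks}, their derivatives along any tangent vector satisfy
\begin{equation}\label{wdot}
|\dot w_{i+1}|\le\mu|\dot w_i|+\omega(|w_i|)\,|\dot v_i| .
\end{equation}

\subsection{Uniform convergence}

The function $F_i^u-h_{i+1}\circ F_i^{cs}$ vanishes on the graph of $h_i$. Integrating its $u$-derivative from $(w_i,h_i(w_i))$ to $(w_i,u_i)$ gives
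\begin{equation}\label{vmult}
v_{i+1}=M_i(w_i,v_i)\,v_i,\qquad \|M_i-J_i\|\le2\e,
\end{equation}
with $M_i$ continuous. Thus $|v_{i+1}|\ge\Lambda|v_i|$, and
\begin{equation}\label{vsmall}
|v_i|\le4\delta\Lambda^{i-n}\quad\text{on }\Delta_n'.
\end{equation}
Let $d_n=\sup_{z\in\Delta_n'}d(z,Z)$. By \eqref{vsmall} with $i=0$ and the compactness of $\Delta^0$, we have $d_n\to0$. If $m<\infty$, then $d_n\le C\Lambda^{-n/m}$. If $m=\infty$, then $\mu\le\theta_1<1$. In both cases
\[
\max_{i\le n}\mu^id_n\to0,\qquad \mu^nd_n\le C\theta_1^n .
\]

Given $z\in\Delta_n'$, compare its orbit with that of a nearest point of $Z$, and put $y_i=|w_i-w_i^*|$. Passing from $(w_i,u_i)$ to $(w_i^*,u_i)$ and then to $(w_i^*,u_i^*)$, we get
\[
y_{i+1}\le(\mu-2\e)y_i+\omega(|w_i^*|)(|v_i|+\e y_i)
\le\mu y_i+4\delta\,\omega(C\lambda^i)\Lambda^{i-n}.
\]
Therefore
\begin{equation}\label{y}
y_i\le C\mu^id_n+\Lambda^{i-n}c_i,\qquad
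c_i=4\delta\sum_{j<i}(\mu/\Lambda)^{i-1-j}\omega(C\lambda^j).
\end{equation}
Since $\mu<\Lambda$, the sequence $c_i$ tends to $0$. If $r\ge2$, then $c_i\le Ci\,\theta_1^i$. It follows that $\max_{i\le n}y_i\to0$ uniformly on $\Delta'_n$, and that
\begin{equation}\label{C0}
\sup_{\Delta_n'}|w_n|\to0,\qquad \sup_{\Delta_n'}|w_n|\le C\theta_2^n\quad\text{if }r\ge2 .
\end{equation}
This proves (ii).

\subsection{The degree}

Since $d_n\to0$, the sets $\Delta_n$ and $\Delta_n'$ lie in the interior of $\Delta^0$, so they are open in $\Delta$. On the closure of $\Delta_n$, which lies in $\Delta'_n$, we have
\[
|w_i|\le\delta/2+y_i<\delta\quad(i\le n),\qquad
|u_i|\le(1+\e)\delta/\Lambda+\e\delta<\delta\quad(i<n).
\]
Hence $|u_n|=\delta$ on $\partial\Delta_n$, and $u_n:\Delta_n\to B_n$ is proper.

As $|u_n-v_n|\le\e\delta$, its degree is that of $v_n$ over $0$. In the product $v_n=M_{n-1}\cdots M_0v_0$, deform each $M_i$ linearly to $J_i$. The matrices remain invertible, so the zero set remains $Z$. The degree is thus, up to sign, that of $v_0$, which is $\iota$. This proves (i).

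\subsection{The transverse case}

Let $Z=\{a\}$. A nonzero vector of $T_a\Delta$ has $\dot v_0\ne0$. By \eqref{wdot} and \eqref{vmult}, its slopes $s_i=|\dot w_i|/|\dot v_i|$ satisfy $s_{i+1}\le(\mu s_i+\e)/\Lambda$. At some time $i_0$ they are therefore all at most $1/3$, which gives $|\dot w_{i_0}|\le|\dot u_{i_0}|/2$. So for $n$ large, all chords and tangent vectors of $x_{i_0}(\Delta_n')$ lie in the cone $\{|w|\le|u|\}$.

By \eqref{blocks}, each $F_i$ preserves this condition and stretches the $u$-components by at least $\Lambda$. Thus $u_n$ is an injective local diffeomorphism on $\Delta'_n$. By (i), $\hD_n$ is the graph of a $C^k$ map $\xi_n$ on $B_n$, with bounded derivatives and $\|D\xi_n\|\le1$. Again by \eqref{blocks},
\begin{equation}\label{first}
\|D\xi_{n+1}\|\le\theta_1\|D\xi_n\|+\omega(\|\xi_n\|_{C^0}).
\end{equation}

Put $G_n(u)=F_n^u(\xi_n(u),u)$. Then $B_{n+1}\subset G_n(B_n)$ and $\|(DG_n)^{-1}\|\le\Lambda^{-1}$. For $2\le j\le k$, differentiate $j$ times the identity $\xi_{n+1}(G_n(u))=F_n^{cs}(\xi_n(u),u)$:
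\[
D^j\xi_{n+1}\cdot(DG_n)^{\otimes j}
=(\partial_wF_n^{cs}-D\xi_{n+1}\,\partial_wF_n^u)D^j\xi_n
+(\partial_u^jF_n^{cs})(\xi_n(u),u)+\mathcal R .
\]
Here $\mathcal R$ is a polynomial in the derivatives of orders $1,\dots,j-1$ of $\xi_n$ and $\xi_{n+1}$, with bounded coefficients and no constant term. Since $\partial_u^jF_n^{cs}(0,u)=0$, the middle term tends to $0$, and it is $O(\|\xi_n\|_{C^0})$ if $j<r$. Starting from \eqref{C0} and \eqref{first}, induction on $j$ gives
\[
\|D^j\xi_{n+1}\|\le\theta_1\|D^j\xi_n\|+o(1),
\]
where the error is $O(\theta_2^n)$ if $j<r$. This proves (iii).\qed

\section{Proof of Theorem \ref{t2}}

We cover $\Delta_n$ by few parametrizations in which $x_n$ has bounded derivatives. In each of them, interpolation turns \eqref{C0} into a $C^k$ estimate. It then remains to remove the near-critical values of $u_n$.

\subsection{Reparametrizations}

Let $I=(0,1)^p$. We use the algebraic lemma of Yomdin and Gromov \cite{Y2,G}, with the polynomial bound of \cite[Theorem 1]{BN}.

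\medskip
\noindent\textbf{Algebraic lemma.} \emph{Fix $\ell$ and $d'$. Let $X\subset[0,1]^{d'}$ be a $p$-dimensional set defined by polynomial equations and strict inequalities whose degrees add up to $\nu$. Then $X$ is the union of the images of at most $C\nu^{C}$ maps $I\to X$ of $C^\ell$ norm at most $C$, where $C$ depends only on $\ell$ and $d'$.}

\medskip
Let $R\ge1$ bound $\|DF_i\|$ on $V_i(2\delta)$ for all $i$. To \emph{subdivide} a map defined on $I$ means to cover $I$ by overlapping open subcubes and to rescale each of them to $I$.

\begin{defn}
An \emph{$\ell$-covering} of $\Delta_n$ is a family of $C^\ell$ maps $\psi:I\to\Delta_n'$ whose images cover $\Delta_n$ and which satisfy $\|x_n\circ\psi\|_{C^\ell}\le C$, with $C$ independent of $n$.
\end{defn}

It suffices to construct maps $\psi:I\to\Delta'_{n-T}$ which cover $\Delta_n$ and satisfy $\|x_{n-T}\circ\psi\|_{C^\ell}\le C$, with $T$ bounded. Indeed, subdivide each of them into a bounded number of maps such that $x_{n-T}\circ\psi(I)$ has diameter less than $\delta R^{-T}$. Discard those whose image misses $\Delta_n$. During the last $T$ steps, each remaining image stays within $\delta$ of the orbit of a point of $\Delta_n$, so we obtain an $\ell$-covering.

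The first lemma is Yomdin's argument \cite{Y2,G}, written in our charts.

\begin{lem}\label{subexp}
If $R^{p/\ell}\le e^{\beta/4}$, then $\Delta_n$ has an $\ell$-covering by at most $Ce^{\beta n/2}$ maps.
\end{lem}

\begin{proof}
Call $g:I\to\R^d$ \emph{normalized} if $|g|\le3$ and $\|D^jg\|\le1$ for $1\le j\le\ell$. Given an integer $L$, take $\rho$ so small that $3\rho R^L<\delta$ and that all the maps
\[
G(x)=\rho^{-1}F_{i+L-1}\circ\dots\circ F_i(\rho x)
\]
satisfy $\|D^jG\|\le R^L$ on $\{|x|\le3\}$ for $1\le j\le\ell$.

Let $g$ be normalized. We claim that $\{|G\circ g|\le1\}$ is covered by at most $C_1R^{Lp/\ell}$ maps $\varphi:I\to I$ for which $G\circ g\circ\varphi$ is normalized, where $C_1=C_1(\ell,d)$. In this paragraph all constants depend only on $\ell$ and $d$. We have $\|D^\ell(G\circ g)\|\le CR^L$. After subdivision into at most $CR^{Lp/\ell}$ cubes, $G\circ g$ differs from its Taylor polynomial $P$ of degree $\ell-1$ by at most $1/2$ in $C^\ell$ norm. Apply the algebraic lemma, after an affine rescaling, to $\{(t,P(t)):t\in I,\ |P(t)|<2\}$. This gives boundedly many maps $\varphi$ with $|G\circ g\circ\varphi|\le3$ and $\|G\circ g\circ\varphi\|_{C^\ell}\le C$. A further bounded subdivision proves the claim.

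Fix $L$ with $C_1\le e^{\beta L/4}$, and then $\rho$. By \eqref{vsmall} and \eqref{C0}, there is a large $T$ such that $|x_i|\le\rho$ on $\Delta_n$ whenever $T\le i\le n-T$. Cover the compact set $\overline{\Delta_T}\cap\{|x_T|\le\rho\}$ by finitely many $\psi:I\to\Delta'_T$ with $\rho^{-1}x_T\circ\psi$ normalized. Apply the claim at the times $T,T+L,\dots$, until a time in $(n-T-L,n-T]$ is reached. Each step multiplies the number of maps by at most $e^{\beta L/2}$. The intermediate iterates stay in the boxes because $3\rho R^L<\delta$.
\end{proof}

\subsection{A polynomial bound for contacts of finite order}

When $m$ is finite, $f^i(\Delta_n)$ is exponentially small in the remaining time $n-i$. This lets us replace the dynamics by a composition of only $O(\log n)$ polynomials of bounded degree.

\begin{lem}\label{poly}
If $m<\infty$ and $Z=\{a\}$, then for every $\ell\ge1$ there is $A_0$ such that $\Delta_n$ has an $\ell$-covering by at most $n^{A_0}$ maps.
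\end{lem}

\begin{proof}
In this proof we translate the charts so that the orbit of $a$ is at the origin. Parametrize $\Delta$ near $a$ by $x_0=F_{-1}(t)$, with $t\in\R^p$, $|t|<\delta$, $F_{-1}(0)=0$ and $\|DF_{-1}\|\le R$. Put $x_{-1}=t$ and $\kappa=\Lambda^{-1/m}$, so that $\mu\kappa<1$ and $\kappa^{-1}\le\Lambda$. By \eqref{vsmall} and \eqref{y}, there is $C_0\ge1$ such that
\begin{equation}\label{shrink}
|x_i|\le C_0\kappa^{n-i}\quad\text{on }\Delta_n,\qquad -1\le i\le n .
\end{equation}

\smallskip\noindent\emph{Step 1: a polynomial model.}
Choose $c\in(0,1)$ with $(2R)^c\le\kappa^{-1/2}$. Put $s=2(\ell+1)/c$ and fix an integer $\nu\ge2(s+\ell+1)$. Let $T\ge2/c$ be a large integer. The constants $C$ below do not depend on $T$. Define
\[
T_0=T,\qquad T_{b+1}=\min\big(n+1,\lfloor(1+c)T_b\rfloor\big),
\]
stopping at $T_J=n+1$. We have $T_{b+1}\ge(1+c/2)T_b$ for $b+1<J$, so $J=O(\log n)$.

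Put $\rho_b=\kappa^{T_b}$ and $X_b=x_{n-T_b}$. Then $X_b=G_b(X_{b+1})$, where $G_b$ is a composition of at most $cT_b$ maps $F_i$. It is defined on the ball $\mathcal B_b$ of radius $3C_0\rho_b$, because the intermediate images lie within $3C_0\rho_b^{1/2}<\delta$ of the origin.

By the chain rule and induction, the $j$-th derivative of a composition of $L$ maps $F_i$ is at most $C_j(2R)^{jL}$. Hence $\|D^jG_b\|\le C_j\rho_b^{-j/2}$ on $\mathcal B_b$. If $Q_b$ is the Taylor polynomial of $G_b$ of degree $\nu$ at $0$, it follows that on $\mathcal B_b$
\[
\|G_b\|_{C^{\ell+1}}\le C\rho_b^{-\ell},\qquad
\|G_b-Q_b\|_{C^\ell}\le C\rho_b^{\nu/2-\ell}\le C\rho_b^{s+1}.
\]
Set $Y_J=t$ and $Y_b=Q_b(Y_{b+1})$. These are polynomials in $t$ of degree at most $\nu^J=n^{O(1)}$.

\smallskip\noindent\emph{Step 2: the errors.}
The differences $\mathcal E_b=X_b-Y_b$ satisfy $\mathcal E_J=0$ and
\[
\mathcal E_b=G_b(X_{b+1})-G_b(Y_{b+1})+(G_b-Q_b)(Y_{b+1}).
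\]
Suppose that $t$ depends on a parameter. Let $|\cdot|_j$ denote the largest norm of the derivatives of orders $0,\dots,j$ at a given value of the parameter, where $j\le\ell$. If $X_{b+1},Y_{b+1}\in\mathcal B_b$ and $|X_{b+1}|_j,|Y_{b+1}|_j\le C$, then
\[
|\mathcal E_b|_j\le C\rho_b^{-\ell}|\mathcal E_{b+1}|_j+C\rho_b^{s+1}.
\]
We have $\rho_{b+1}^s\le\rho_b^{s+\ell+1}$ for $b+1<J$, and $\mathcal E_J=0$. So for $T$ large, under the same conditions,
\begin{equation}\label{err}
|\mathcal E_{b+1}|_j\le\rho_{b+1}^s\quad\Longrightarrow\quad|\mathcal E_b|_j\le\rho_b^s .
\end{equation}

Let $\mathcal X=\{t:|Y_b(t)|<2C_0\rho_b\text{ for }0\le b\le J\}$. Descending induction on $b$, using \eqref{shrink} and \eqref{err} with $j=0$, gives $\Delta_n\subset\mathcal X$. For $t\in\mathcal X$, the same induction shows that all the $X_b$ are defined and satisfy $|X_b|<3C_0\rho_b$. Thus $\mathcal X\subset\Delta'_{n-T}$.

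Apply the algebraic lemma to the uniformly bounded set $\{(t/\rho_J,Y_0(t)/\rho_0):t\in\mathcal X\}\subset\R^{p+d}$, and subdivide. We obtain $n^{O(1)}$ maps $\psi:I\to\mathcal X$ covering $\mathcal X$, with
\begin{equation}\label{model}
\|D^j\psi\|\le\kappa^n,\qquad\|D^j(Y_0\circ\psi)\|\le\rho_0/2\qquad(1\le j\le\ell).
\end{equation}

\smallskip\noindent\emph{Step 3: return to the true dynamics.}
It remains to prove that $\|D^j(X_0\circ\psi)\|\le\rho_0$ for $1\le j\le\ell$. Suppose that this fails at some point of $I$. Compose $\psi$ with a contracting homothety centered at that point, so that \eqref{model} still holds and, at that point,
\begin{equation}\label{equal}
\max_{1\le j\le\ell}\|D^j(X_0\circ\psi)\|=\rho_0=\kappa^T .
\end{equation}
We show by induction on $j\ge1$ that, at this point,
\begin{equation}\label{apriori}
\|D^j(x_i\circ\psi)\|\le C\kappa^{n-i}\qquad(0\le i\le n-T).
\end{equation}
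Let $(\dot w_i,\dot u_i)$ be $D^j(x_i\circ\psi)$ evaluated on $j$ unit vectors. Its image under $DF_i$ differs from $(\dot w_{i+1},\dot u_{i+1})$ by products of lower derivatives. These are absent if $j=1$, and are $O(\kappa^{n-i})$ by induction otherwise. Let $\Sigma$ be the maximum over $i$ of $\kappa^{i-n}\max(|\dot w_i|,|\dot u_i|)$. By \eqref{blocks}, for $i<n-T$,
\[
\kappa^{i+1-n}|\dot w_{i+1}|\le\mu\kappa\,\Sigma+C,\qquad
\kappa^{i-n}|\dot u_i|\le\frac{\kappa^{-1}+\e}{\Lambda+3\e}\,\Sigma+C .
\]
Both coefficients of $\Sigma$ are less than $1$. The two remaining terms $\kappa^{-n}|\dot w_0|$ and $\kappa^{-T}|\dot u_{n-T}|$ are bounded, by \eqref{model} and \eqref{equal}. Hence $\Sigma\le C$, which proves \eqref{apriori}.

All the $|X_b|_\ell$ are now bounded independently of $T$, and $|Y_b|_\ell\le|X_b|_\ell+|\mathcal E_b|_\ell$. Descending induction with \eqref{err} therefore gives $|\mathcal E_0|_\ell\le\rho_0^s<\rho_0/2$. This contradicts \eqref{model} and \eqref{equal}.
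\end{proof}

\subsection{Near-critical values and end of the proof}

Take an $\ell$-covering by $\mathcal N_n$ maps, with $\ell>k$. For one of its maps $\psi$, write $x_n\circ\psi=(\mathbf w,\mathbf u)$. By \eqref{C0} and the interpolation inequality on the cube,
\begin{equation}\label{interp}
\|\mathbf w\|_{C^k}\le C\|\mathbf w\|_{C^0}^{1-k/\ell}\|\mathbf w\|_{C^\ell}^{k/\ell}\le C\theta_2^{\,n(1-k/\ell)} .
\end{equation}

Let $\tau\in(0,1)$. Call $t\in I$ \emph{bad} if $D\mathbf u(t)$ has conorm at most $\tau$, and call $\mathbf u(t)$ a bad value. Divide $I$ into at most $(2/\tau)^p$ cubes of side at most $\tau$. If a cube contains a bad point, Taylor's formula places its image in a box with one side at most $C\tau^2$ and the others at most $C\tau$. The $\tau^2$-neighborhood of this box has volume at most $C\tau^{p+1}$.

Let $E_n$ be the set of points of $B_n$ within $\tau^2$ of $\partial B_n$ or of a bad value of some map of the covering. Then
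\begin{equation}\label{volume}
\vol E_n\le C\mathcal N_n\tau .
\end{equation}

Let $u\in B_n\setminus E_n$ and $B=B(u,\tau^2)$. Every $z\in\Delta_n$ with $u_n(z)\in B$ is of the form $\psi(t)$, with $t$ not bad. Near $x_n(z)$, the manifold $\hD_n$ is therefore the graph of $\mathbf w\circ\mathbf u^{-1}$, where $\mathbf u^{-1}$ is the local inverse at $t$. At $\mathbf u(t)$ we have $\|D^j(\mathbf u^{-1})\|\le C\tau^{1-2j}$. By \eqref{interp}, the derivatives of this graph of order at most $k$ are bounded there by
\begin{equation}\label{jet}
C\theta_2^{\,n(1-k/\ell)}\tau^{-2k}.
\end{equation}
Above $B$, the projection of $\hD_n$ is thus a proper local diffeomorphism, hence a trivial finite covering. Its sheets are graphs obeying \eqref{jet}. Their signed number is $\pm\iota$ by Theorem~\ref{t1}(i).

Now take any $\beta>0$ with $\theta_2e^{4k\beta}<\theta$. Choose $\ell$ so large that $\theta_2^{1-k/\ell}e^{4k\beta}<\theta$ and $R^{p/\ell}\le e^{\beta/4}$. Lemma~\ref{subexp}, together with \eqref{volume} and \eqref{jet} for $\tau=e^{-2\beta n}$, gives the first assertion. Lemma~\ref{poly} with $\tau=n^{-A_0-2}$ gives the second, with $A=2A_0+4$.\qed

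\section{Proof of Theorem \ref{t3}}

\subsection{One-dimensional leaves}

Under the assumptions of (a), the maps $F_i$ and $h_i$ are uniformly $C^m$. The scalar functions $M_i$ in \eqref{vmult} thus have derivatives bounded by a constant $C_*$ independent of $i$ and $\delta$. We take $\delta$ so small that $8C_*\delta\le(\Lambda-1)/4$.

Parametrize $\Delta$ by $t$, with $Z=\{t=0\}$, and let a dot denote $d/dt$. On $\Delta_n\setminus Z$ put $q_i=\dot v_i/v_i$. The $C^m$ function $v_0$ satisfies $|v_0|\ge c|t|^m$, so it has a first nonzero derivative at $0$, of some order $m_0\in[1,m]$. Thus $tq_0\to m_0$ as $t\to0$, and $|q_0|^{-1}\le C\Lambda^{-n/m}$ on $\Delta_n\setminus Z$. From \eqref{vmult} we get
\begin{equation}\label{logder}
|q_{i+1}-q_i|\le C_*\big(|\dot w_i|+|v_i||q_i|\big).
\end{equation}

We prove by induction that $|q_i-q_0|\le|q_0|/2$ for $i\le n$. As long as this holds, \eqref{wdot}, \eqref{vsmall} and \eqref{C0} give
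\begin{equation}\label{wq}
\frac{|\dot w_i|}{|q_0|}\le C\mu^i\Lambda^{-n/m}+C\sum_{j<i}\mu^{i-1-j}\theta_2^j\Lambda^{j-n}
\le C\theta_2^i\Lambda^{-(n-i)/m}.
\end{equation}
The sum of the right side over $i\le n$ tends to $0$. So when we sum \eqref{logder}, the first terms contribute $o(1)|q_0|$. The second terms contribute at most $|q_0|/4$, by the choice of $\delta$. This closes the induction.

In particular, $\dot v_n\ne0$, and \eqref{wq} gives $|\dot w_n|\le C\theta_2^n|\dot v_n|/|v_n|$. Choose $\beta$ with $\theta_2e^\beta<\theta$. If $|u_n|>e^{-\beta n}$, then $|v_n|\ge e^{-\beta n}/2$ by \eqref{C0}. Consequently
\[
|\dot u_n|\ge|\dot v_n|/2>0,\qquad |\dot w_n|\le C(\theta_2e^\beta)^n|\dot u_n| .
\]
Above each of the two intervals the projection is a proper local diffeomorphism, and (a) follows.

\subsection{An example with two-dimensional leaves}

We construct a sequence of expanding maps, taken from a finite set, which spreads a line of singular points over the whole square. The use of rescaled H\'enon-like maps is in the spirit of \cite{T}.

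Fix a $C^\infty$ diffeomorphism $\phi$ of $S^2$ and six disjoint closed discs such that every sequence of these discs is the forward itinerary of some point. A power of Smale's horseshoe will do. Let $q$ be a large integer, and define maps of $\R^2$ by
\[
Y(u)=(u_2-3u_1,-u_1),\qquad S_e(u)=(u_1,u_2+2^eu_1^3),\qquad \Gamma=\diag(2^{-q},2^{-3q-1}).
\]
The six \emph{letters} are
\[
2^{-q}\,\mathrm{Id},\quad 2^{-q}\diag(\tfrac12,1),\quad 2^{-q}\diag(1,\tfrac12),\quad
\Gamma,\quad 2^{-q}Y,\quad 2^{-q}S_0 .
\]
A \emph{word} is a composition of letters.

Each letter has the form $u\mapsto\mathsf L(u_1,u_2+cu_1^3)$, with $\mathsf L$ linear, $\det\mathsf L>0$ and $\|\mathsf L\|<2^{2-q}$. These pairs $(\mathsf L,c)$ form a connected open set. So there is a smooth family $(P_x)_{x\in S^2}$ of such maps which equals the six letters on the six discs. On $S^2\times\R\times\R^2$, set
\[
f(x,s,u)=\big(\phi(x),2^{-q}s,P_x^{-1}(u)\big),\qquad
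\Delta=\big\{(x_0,t_1,(t_1^3,t_2)):t\in\R^2\big\}.
\]
For $q$ large, $N=S^2\times\{0\}\times\{0\}$ is $3$-normally hyperbolic. The disc $\Delta$ meets $W^s(N)=\{u=0\}$ at one point, with order $3$ and index $\pm1$. Moreover
\[
f^n(\Delta)=\big\{(\phi^n(x_0),\,2^{-qn}g_n(u)^{1/3},\,u):u\in\R^2\big\},
\]
where $g_n$ is the first component of $P_{x_0}\circ\dots\circ P_{\phi^{n-1}(x_0)}$. Since $g_n$ is a submersion, $g_n^{1/3}$ is not differentiable at the zeros of $g_n$. It remains to choose the sequence of letters, that is, the itinerary of $x_0$.

Call \emph{elementary of size $b$} the maps $Y$, $\diag(2^\sigma,2^{\sigma'})$ and $S_e$, for integers $|\sigma|,|\sigma'|\le b$ and $1\le e\le b$.

\begin{lem}\label{words}
There is an integer $C_1=C_1(q)$ with the following property. If $\Psi$ is a composition of $L$ elementary maps of size $b\ge1$, then $2^{-j}\Psi$ is a word for every integer $j\ge C_1^Lb$.
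\end{lem}

\begin{proof}
Let $\Psi=\diag(2^\sigma,2^{\sigma'})$ and $l=\lfloor(j-b)/q\rfloor$. The integers $j-\sigma-ql$ and $j-\sigma'-ql$ lie in $[0,2b+q]$. If $j\ge Cb$, their sum is at most $l$, so $2^{-j}\Psi$ is a product of $l$ of the first three letters. Together with the identities
\[
2^{-j}Y=(2^{q-j}\mathrm{Id})\circ(2^{-q}Y),\qquad
2^{-j}S_e=(2^{q-j}\Gamma^{-e})\circ(2^{-q}S_0)\circ\Gamma^e,
\]
this settles the case $L=1$, with an integer constant $C_2$.

Put $C_1=3C_2+1$. Write $\Psi=\Psi_1\circ\Psi_2$ with $\Psi_1$ elementary, and let $i=C_1^{L-1}b$. The map $\widetilde\Psi_1(u)=2^{-i}\Psi_1(2^iu)$ is elementary of size $b+2i\le3i$, and
\[
2^{-j}\Psi=(2^{i-j}\widetilde\Psi_1)\circ(2^{-i}\Psi_2).
\]
The second factor is a word by induction. The first is a word because $j-i\ge3C_2i$.
\end{proof}

Let $\mathcal T(z)=4z^3-3z$, so that $\mathcal T^k(\cos t)=\cos(3^kt)$. For a large integer $k$, put $b=k^2$ and
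\[
\Phi(u)=Y\circ S_2\circ\diag(1,2^{-b})(u)=(\mathcal T(u_1)+2^{-b}u_2,\,-u_1).
\]
The map $u\mapsto(\mathcal T(u_1),-u_1)$ sends $[-1,1]^2$ into itself and is Lipschitz on $[-2,2]^2$. Hence, on $[-1,1]^2$,
\[
\Phi^{k+1}(u)=(\mathcal T(z),-z)+O(C^k2^{-k^2}),\qquad z=\mathcal T^k(u_1).
\]
By Lemma~\ref{words}, $2^{-j}\Phi^{k+1}$ is a word for $j=C_1^{3(k+1)}k^2$. Its Jacobian is $4^{-j}2^{-b(k+1)}$, and every letter has Jacobian at most $1/4$. So its length is at most $C_3^k$, for some $C_3=C_3(q)\ge 2$.

Suppose that the first $n_0$ letters have been chosen, and let $Dg_{n_0}(0)=(\alpha_1,\alpha_2)\neq0$. Append the word just constructed, and let $n$ be the new length. For $k$ large we have $n\le(2C_3)^k$. Uniformly on $[-1,1]^2$, as $k\to\infty$,
\[
2^jg_n(u)=2^jg_{n_0}\big(2^{-j}\Phi^{k+1}(u)\big)=\alpha_1\mathcal T(z)-\alpha_2z+o(1).
\]
The polynomial $\alpha_1\mathcal T(z)-\alpha_2z$ is odd and nonzero, so it takes both signs on $[-1,1]$. Also, $z=\mathcal T^k(u_1)$ runs over $[-1,1]$ on every subinterval of $[-1,1]$ of length $2\pi3^{-k}$. For $k$ large, $g_n$ therefore vanishes somewhere in every ball of radius $2^{-k}$ centered in the square.

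Finally, $2^{-k}\le n^{-\alpha}$ with $\alpha=\log2/\log(2C_3)$, which does not depend on $n_0$. Repeating the construction indefinitely defines the itinerary of $x_0$ and proves (b).\qed

\section{Application to diffusion}

\subsection{Chains of minimal sets with degenerate connections}

For a compact minimal invariant set $\mathcal A\subset N$, put $W^u(\mathcal A)=\bigcup_{x\in\mathcal A}W^{uu}(x)$. Denote by $\mu_*(\mathcal A)$ and $\Lambda_*(\mathcal A)$ the rates computed on $K=\mathcal A$. The shadowing corollary of \cite{S} is the case of the following statement in which every $m_j$ equals $1$ and every disc lies in an unstable leaf.

\begin{cor}\label{chain}
Let $f$ be $C^1$ and let $\mathcal A_1,\dots,\mathcal A_L$ be compact minimal invariant subsets of $N$. For each $j<L$, assume that $W^u(\mathcal A_j)$ contains a $C^1$ disc of dimension $p$ which meets the stable leaf of a point of $\mathcal A_{j+1}$, and has there a contact with $W^s(N)$ of nonzero index and order at most $m_j$, where
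\[
\mu_*(\mathcal A_{j+1})<\Lambda_*(\mathcal A_{j+1})^{1/m_j}.
\]
Then, given open neighborhoods $O_j$ of the sets $\mathcal A_j$, some orbit visits $O_1,\dots,O_L$ in this order.
\end{cor}

\begin{proof}
We first show that $W^u(\mathcal A_{j+1})\subset\overline{W^u(\mathcal A_j)}$. Apply Theorem~\ref{t1} to the $j$-th disc, with $a_0\in\mathcal A_{j+1}$. By invariance, it is enough to approximate the points $\chi_x(0,u)$ with $x\in\mathcal A_{j+1}$ and $|u|<\delta$. By minimality, $a_n\to x$ along a subsequence, and we choose $u^n\in B_n$ tending to $u$. By (i) and (ii), $W^u(\mathcal A_j)$ contains points $\chi_n(w^n,u^n)$ with $w^n\to0$. They converge to $\chi_x(0,u)$.

Now put $U_L=O_L$. Suppose that $U_{j+1}$ is open and meets $W^u(\mathcal A_{j+1})$. Then it contains a point $y\in W^u(\mathcal A_j)$, and $f^{-n}(y)\in O_j$ for some $n>0$. The open set $U_j=O_j\cap f^{-n}(U_{j+1})$ meets $W^u(\mathcal A_j)$. Any point of $U_1$ has the required orbit.
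\end{proof}

\subsection{Particular case: whiskered tori}

Suppose that $f_{|N}$ preserves a symplectic form. Let $\mathcal A$ be a Lagrangian torus of $N$ on which $f$ is $C^1$-conjugate to a minimal rotation, as in Arnold's mechanism. The maps $Df^n$, $n\in\mathbb Z$, are uniformly bounded on $T\mathcal A$. They are also bounded on $T_{\mathcal A}N/T\mathcal A$, which the symplectic form identifies with the dual of $T\mathcal A$. Hence they grow at most linearly on $T_{\mathcal A}N$, and $\mu_*(\mathcal A)=1$.

Condition (H) therefore holds along such a torus for every finite $m$, whatever the dynamics on the rest of $N$. Theorems~\ref{t1} and~\ref{t2} apply to all contacts of finite order, and Corollary~\ref{chain} applies to every chain of such tori whose connections have finite order and nonzero index.

\end{document}
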